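\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\bj}{\mathbf j}
\newcommand{\Ii}{I_{\rm ion}}
\newcommand{\dist}{\operatorname{dist}}

\title{Almost sure multidomain limit for nerve bundles\\ with densely packed axons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

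\begin{abstract}
We derive a multidomain model for a bundle of parallel axons whose cross sections form a stationary ergodic random set. The membranes obey the FitzHugh--Nagumo dynamics and the conductivities are nonlinear. No uniform bound is imposed on the sizes or shapes of the axons or on the distances between them, and the axons may touch. For almost every realization, the electric field converges strongly, and the membrane potential converges strongly and uniformly in time. Extracellular pockets enclosed by axons become additional cables in the limit. A condition on the gaps is needed only when current enters through the lateral boundary. For bounded currents and discs of comparable radii it suffices that $d^{-1/2}$ be integrable, where $d$ is the distance to the nearest axon, and the exponent $1/2$ is sharp. This extends a theorem of Pettersson, Rybalko and Rybalko on convergence in the mean for uniformly separated discs.
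\end{abstract}

\noindent\textbf{Keywords.} Nerve bundles, multidomain model, stochastic homogenization, touching inclusions, nonlinear conductivity.

\noindent\textbf{MSC codes.} 35B27, 35K57, 35K65, 35R60, 92C30.

\section{Introduction}

A nerve fascicle contains many axons of different calibres and irregular cross sections, often pressed against each other. A single fibre is described by a cable equation with the Hodgkin--Huxley kinetics \cite{HH} or its FitzHugh--Nagumo reduction \cite{Nagumo}. In a bundle the fibres also interact through the extracellular medium \cite{Bokil}, and resolving every membrane is impractical. One therefore looks for macroscopic models of bidomain type, and for the conditions on the microstructure under which they are valid.

Such models were justified for periodic cardiac tissue in \cite{PSC}, for periodic bundles of myelinated axons in \cite{JMPR}, and for randomly placed identical axons in \cite{PRR23}. The closest result to ours, and to our knowledge the most general one so far, is the main theorem of Pettersson, Rybalko and Rybalko \cite{PRR}. They allow nonlinear conductivities and random radii, and prove two-scale convergence in the mean to a multidomain model with a random intracellular potential. Their axons are discs with radii between two positive constants, the gaps are bounded from below, and the regions free of axons have bounded size. The proof relies on uniform extension and trace inequalities. These hypotheses exclude even the standard hard-core models of random discs.

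The present paper keeps the equations of \cite{PRR}, adds a volume source, and improves the theorem in four respects.
\begin{enumerate}
\item The three uniform geometric hypotheses are removed. The cross sections are arbitrary Lipschitz domains with finite mean perimeter per unit area. The effective transversal conductivity may vanish.
\item The axons may touch at isolated points, provided that at most one extracellular component is unbounded. Each bounded component then carries its own potential, so the effective \emph{extracellular} potential is random too.
\item The convergence holds for almost every realization. It is strong, it is uniform in time on the membranes, and it includes the electric field. The initial membrane potential need only be square integrable and may vary from axon to axon.
\item For currents injected through the lateral boundary, uniform separation is replaced by a moment condition. For discs and bounded currents we find the sharp exponent.
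\end{enumerate}
The result is Theorem \ref{th:main}. Corollary \ref{cor:mean} gives convergence in the mean and contains the theorem of \cite{PRR}. We do not obtain a rate of convergence, and we do not treat boundary currents for touching axons.

We use the two-scale convergence along individual realizations of Zhikov and Piatnitski \cite{ZP,Heida11}; see \cite{HNV} for its relation to convergence in the mean \cite{BMW}. The idea of replacing extension operators by connectedness is due to Zhikov \cite{Zh93,Zh96}. Jumps across random interfaces were homogenized in \cite{Hummel,Heida12}, and the variational structure of the membrane problem comes from \cite{CFS}. Our argument needs no trace inequality on the membranes. The equation itself bounds the jump of the potential, and we identify the limit of this jump as the singular part of a distributional gradient. Strong convergence then follows from one stability inequality, applied to oscillating test functions in the manner of Tartar.

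An extension operator is used only for boundary currents. It loses integrability, as do those in \cite[Chapter 8]{JKO} and \cite{BDG,Heida21}. The exponent $1/2$ reflects Keller's law \cite{Keller} that a gap of width $d$ between insulating discs has conductance of order $\sqrt d$.

Section \ref{sec:geom} describes the geometry and Section \ref{sec:2s} the notion of convergence. The microscopic problem is posed in Section \ref{sec:setup}, the result is stated in Section \ref{sec:result}, and it is proved in Section \ref{sec:proof}. The appendix contains examples and the proof of sharpness.

\section{Geometry of the bundle}\label{sec:geom}

Let $S\subset\R^2$ be a bounded Lipschitz domain, $G=(0,L)\times S$, $\Sigma=(0,L)\times\partial S$ and $G_T=(0,T)\times G$. We write $x=(x_1,x')$ and $\nabla=(\partial_1,\nabla')$.

Let $(\Omega,\mathcal F,\PP)$ be a probability space with $\mathcal F$ countably generated. Let $T_y$, $y\in\R^2$, be a jointly measurable ergodic group of measure preserving maps. The \emph{realizations} of a function $h$ on $\Omega$ are the functions $y\mapsto h(T_y\omega)$. A set $\A$ of positive probability defines the random set $A(\omega)=\{y:T_y\omega\in\A\}$, on which we impose the following conditions.
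\begin{itemize}
\item[(G1)] $A(\omega)$ is the union of a locally finite family of disjoint bounded Lipschitz domains $A_j(\omega)$, the axons. For $j\ne k$ the set $\partial A_j\cap\partial A_k$ of \emph{contact points} is finite.
\item[(G2)] $\R^2\setminus\overline{A(\omega)}$ has at most one unbounded component.
\item[(G3)] The length of $\partial A(\omega)\cap[0,1]^2$ has finite expectation.
\end{itemize}
For disjoint discs, (G1) and (G3) hold as soon as the centres have finite intensity, because disjointness bounds the second moment of the radius. If the discs do not touch, (G2) holds too.

We call the bounded components of $\R^2\setminus\partial A(\omega)$ \emph{cells}. A cell is either an axon or an extracellular \emph{pocket}. The \emph{size} of a cell $C$ is the diameter of the union of $\overline C$ and all $\overline{A_j}$ that meet $\overline C$; it is finite by (G1). Put
\begin{gather*}
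\B=\{\omega:0\text{ lies in a cell}\},\qquad \B_n=\{\omega:0\text{ lies in a cell of size}\le n\},\\
\E=\{\omega:0\text{ lies in the unbounded component}\}.
\end{gather*}
Then $\B_n\uparrow\B$ and $\PP(\B)+\PP(\E)=1$; the case $\PP(\E)=0$ is allowed. For $\omega\in\B$, let $\bar y(\omega)$ be the barycentre of the cell containing $0$. If $0\in\partial A(\omega)$, let $\nu(\omega)$ be the normal at $0$ pointing out of the axon. These functions are set to zero where undefined. Like the other geometric quantities below, they are measurable functionals of the random closed set $\partial A(\omega)$ and of $A(\omega)$.

Fix $d_0>0$. As in \cite{PRR}, $A_\ve$ is the union of those $\ve A_j\subset S$ whose distance from $\partial S$ exceeds $d_0\ve$; the other axons are discarded. Set
\[
E_\ve=S\setminus\overline{A_\ve},\quad F_\ve=(0,L)\times A_\ve,\quad G_\ve=(0,L)\times E_\ve,\quad M_\ve=(0,L)\times\partial A_\ve .
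\]
The measure $m_\ve$ is $\ve$ times the surface measure on $M_\ve$.

One more condition will be used, only for boundary currents. Surround the axons by the disjoint sleeves
\[
O_j=\{y:\ 0<\dist(y,A_j)<\min(d_0,\dist(y,A\setminus A_j))\}.
\]
\begin{itemize}
\item[(G4)] There are no contact points and no pockets. For some $q\in[1,\infty)$ there is $\kappa\in L^q(\Omega,\PP)$, $\kappa\ge1$, with locally bounded realizations, such that for all $j$ and all $h\in H^1_{\rm loc}(\R^2)$
\begin{equation}\label{G4}
\min_{\tilde h\in h+H^1_0(A_j)}\int_{A_j}\frac{|\nabla\tilde h|^2}{\kappa(T_y\omega)}\,dy\le\int_{O_j}|\nabla h|^2\,dy .
\end{equation}
\end{itemize}
Proposition \ref{pr:discs} verifies (G4) for discs.

\section{Two-scale convergence along realizations}\label{sec:2s}

The Palm measure $\mu$ of arc length on $\partial A(\omega)$ is finite by (G3). It satisfies Campbell's formula \cite{Mecke}
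\begin{equation}\label{Campbell}
\int_\Omega\int_{\partial A(\omega)}h(y,T_y\omega)\,ds(y)\,d\PP=\int_{\R^2}\int_\Omega h(y,\omega)\,d\mu\,dy
\end{equation}
for nonnegative or integrable $h$. On $G\times\Omega$ we use the measures $\lambda_0=dx\times\PP$ and $m_0=dx\times\mu$. For a given realization we write $h^\ve(t,x)=h(t,x,T_{x'/\ve}\omega)$. The ergodic theorem (see \cite{ZP,Heida11}) states that for $h\in L^1(\PP)$, respectively $h\in L^1(\mu)$, almost surely and for all $\varphi\in C_c(\R^2)$,
\begin{equation}\label{erg}
\int\varphi h^\ve dx'\to\int\varphi\,dx'\int h\,d\PP,\qquad
\ve\int_{\ve\partial A(\omega)}\varphi h^\ve ds\to\int\varphi\,dx'\int h\,d\mu .
\end{equation}

A \emph{cell function} is a measurable function $k$ that vanishes outside $\B$ and whose realizations are constant on each cell. If $0\in\partial A(\omega)$ is not a contact point, the jump $[k](\omega)$ is the value on the axon side of $0$ minus the value on the other side; otherwise $[k](\omega)=0$. If cell functions converge $\PP$-a.e., then almost surely their realizations converge on every cell, so their jumps converge $\mu$-a.e.\ by \eqref{Campbell}. Hence the cell functions with finite norm $\|k\|_{L^2(\PP)}+\|[k]\|_{L^4(\mu)}$ form a separable Banach space $\mathcal K$. By truncation, multiplication by $\chi_{\B_n}$ and dominated convergence, $\mathcal K$ has a countable dense subset $\mathcal K_0$ of bounded functions, each vanishing outside some $\B_n$.

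Fix a countable algebra $\mathcal F_0$ that generates $\mathcal F$ and contains $\A$, $\E$ and all $\B_n$. Let $\mathcal D$ be the linear span of the functions
\[
\psi(\omega)=\int_{\R^2}\vartheta(y)\chi_B(T_{-y}\omega)\,dy,
\]
where $B\in\mathcal F_0$ and $\vartheta$ runs over a countable dense subset of $C_c^\infty(\R^2)$. The realizations of $\psi$ are smooth. Their gradients are the realizations of a bounded field $\nabla_\omega\psi$, obtained by replacing $\vartheta$ with $\nabla\vartheta$. Stationarity and \eqref{Campbell} give, for integrable $u$ and $v$,
\begin{equation}\label{dual}
\int u\,\nabla_\omega\psi\,d\PP=\int_B\int_{\R^2}u(T_y\omega)\nabla\vartheta\,dy\,d\PP,\qquad
\int v\psi\,d\mu=\int_B\int_{\partial A(\omega)}v(T_y\omega)\vartheta\,ds\,d\PP .
\end{equation}
Let $\mathcal V$ be the closure of $\{\chi_\E\nabla_\omega\psi:\psi\in\mathcal D\}$ in $L^2(\E)^2$, and let $\mathcal S$ be its orthogonal complement there. By \eqref{dual}, $\mathcal S$ consists of the square integrable fields that vanish outside $\E$ and have almost all realizations divergence free in $\R^2$. Fix a countable dense set $\mathcal S_0\subset\mathcal S$.

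Let $\mathfrak C$ be the uniformly closed algebra generated by the components of
\[
\chi_B,\quad\psi,\quad\nabla_\omega\psi,\quad k,\quad[k],\quad\nu,\quad\chi_{\B_n}\bar y,\quad\beta\chi_{\{|\beta|\le n\}}
\qquad(B\in\mathcal F_0,\ \psi\in\mathcal D,\ k\in\mathcal K_0,\ \beta\in\mathcal S_0,\ n\in\mathbb N).
\]
Our test functions form the space $\TT=C(\overline{G_T};\mathfrak C)$. It is separable, stable under composition with continuous maps, and dense in $L^p(dt\times\lambda_0)$ and $L^p(dt\times m_0)$ for $p<\infty$.

We call $\omega$ \emph{typical} if the fields of $\mathcal S_0$ have divergence free realizations at $\omega$, and \eqref{erg} holds at $\omega$ in the following cases:
\begin{itemize}
\item for both measures, when $h\in\mathfrak C$ or $h$ is the indicator of $\{0\in\overline{A_j}\text{ for some }j\text{ with }\operatorname{diam}A_j>n\}$;
\item for $\PP$, when $h=|\beta|^2\chi_{\{|\beta|>n\}}$ with $\beta\in\mathcal S_0$, and, under (G4), when $h=\kappa$ or $h=\kappa^q\chi_{\{\kappa>n\}}$.
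\end{itemize}
By separability almost every $\omega$ is typical. Unless stated otherwise, a typical realization is fixed from now on. In limit objects, $\omega$ denotes the variable of integration.

\begin{lemma}\label{lm:mean}
We have $\chi_{F_\ve}-\chi_\A^\ve\to0$ in $L^1(G)$. For $\varphi\in\TT$, uniformly in $t$,
\[
\int_G\varphi^\ve\,dx\to\int\varphi\,d\lambda_0,\qquad\int_{M_\ve}\varphi^\ve\,dm_\ve\to\int\varphi\,dm_0 .
\]
\end{lemma}
\begin{proof}
A point of $S$ on a discarded axon either lies within $(n+d_0)\ve$ of $\partial S$, or belongs to a scaled axon of diameter greater than $n\ve$. Apply \eqref{erg} and let $n\to\infty$. This shows that the discarded area, and $\ve$ times the discarded length, tend to zero in $S$. It remains to use \eqref{erg} and to approximate $\varphi$ uniformly by finite sums of products.
\end{proof}

\begin{definition}
Let $1<p<\infty$ and let $h_\ve$ be bounded in $L^p(dt\times m_\ve)$. It converges \emph{weakly two-scale} to $h\in L^p(dt\times m_0)$ if $\iint h_\ve\varphi^\ve\,dm_\ve dt\to\iint h\varphi\,dm_0dt$ for all $\varphi\in\TT$. It converges \emph{strongly two-scale} in $L^p$ if
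\begin{equation}\label{strong}
\|h_\ve-\varphi^\ve\|_{L^p}\to\|h-\varphi\|_{L^p}\qquad\text{for all }\varphi\in\TT .
\end{equation}
The same terms are used at a fixed time, and in the bulk with $dx,\lambda_0$ in place of $m_\ve,m_0$. Strong convergence is \emph{uniform in $t$} if the fixed-time limits \eqref{strong} are.
\end{definition}

Every bounded sequence has a weakly two-scale convergent subsequence. This follows from the separability of $\TT$, Lemma \ref{lm:mean} applied to $|\varphi|^{p'}$, and the Riesz theorem. By the triangle inequality, \eqref{strong} holds whenever there are $\varphi_n\in\TT$ such that
\begin{equation}\label{criterion}
\|h-\varphi_n\|\to0,\qquad\lim_{n\to\infty}\limsup_{\ve\to0}\|h_\ve-\varphi_n^\ve\|=0 .
\end{equation}
If \eqref{criterion} holds with the supremum in $t$ of the fixed-time norms, the convergence is uniform in $t$.

\section{Problem setup}\label{sec:setup}

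The intra- and extracellular conductivities satisfy the hypothesis of \cite{PRR}:
\begin{itemize}
\item[(H1)] $\sigma^{i},\sigma^e\in C^1([0,\infty))$, $0<\underline\sigma\le\sigma^{i,e}\le\overline\sigma$, and $(\eta\,\sigma^{i,e}(\eta))'\ge\underline\sigma$.
\end{itemize}
The field $\bj^{i,e}(\xi)=\sigma^{i,e}(|\xi|)\xi$ is the gradient of $Q^{i,e}(\xi)=\int_0^{|\xi|}\eta\,\sigma^{i,e}(\eta)\,d\eta$. The function $Q^{i,e}(\xi)-\underline\sigma|\xi|^2/2$ is convex, so
\begin{equation}\label{mono}
(\bj^{i,e}(\xi)-\bj^{i,e}(\tilde\xi))\cdot(\xi-\tilde\xi)\ge\underline\sigma|\xi-\tilde\xi|^2 .
\end{equation}
We write $\bj,Q$ for $\bj^i,Q^i$ on $F_\ve$ and on $\A$, and for $\bj^e,Q^e$ elsewhere.

Let $\Ii(v,g)=v^3/3-v-g$ and $c_m,\theta,a,b>0$. The potential $u_\ve$, its jump $v_\ve=[u_\ve]=u_\ve^i-u_\ve^e$ and the recovery variable $g_\ve$ solve
\begin{equation}\label{micro}
\begin{aligned}
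&-\operatorname{div}\bj(\nabla u_\ve)=f\chi_{G_\ve}&&\text{in }F_\ve\cup G_\ve,\\
&\ve\big(c_m\partial_tv_\ve+\Ii(v_\ve,g_\ve)\big)=-\bj^i(\nabla u^i_\ve)\cdot\nu=-\bj^e(\nabla u^e_\ve)\cdot\nu&&\text{on }M_\ve,\\
&\partial_tg_\ve=\theta v_\ve+a-bg_\ve,\qquad v_\ve(0)=V_\ve,\quad g_\ve(0)=W_\ve&&\text{on }M_\ve,\\
&\bj^e(\nabla u_\ve)\cdot\nu=J_\ve\ \text{ on }\Sigma,\qquad u_\ve=0\ \text{ on }\{0,L\}\times S .
\end{aligned}
\end{equation}

One-sided traces on $M_\ve$ are defined locally, away from the contact lines. The energy space is
\[
X_\ve=\{u\in H^1(G\setminus M_\ve)\cap H^1_0(0,L;L^2(S)):\ [u]\in L^4(m_\ve)\},
\]
and $\nabla u$ denotes the gradient in $G\setminus M_\ve$. Integration along $x_1$ gives, in any geometry,
\begin{equation}\label{Fr}
\|u\|_{L^2(G)}\le L\|\partial_1u\|_{L^2(G)},\qquad u\in X_\ve .
\end{equation}
A \emph{solution} of \eqref{micro} is a pair $u_\ve\in L^2(0,T;X_\ve)$, $g_\ve\in C^1([0,T];L^2(m_\ve))$ with $v_\ve\in C([0,T];L^2(m_\ve))\cap L^4(dt\times m_\ve)$. It must satisfy the third line of \eqref{micro} and, for all $\phi\in X_\ve$, in the sense of distributions in $t$,
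\begin{equation}\label{weak}
c_m\frac d{dt}\int v_\ve[\phi]\,dm_\ve+\int\Ii(v_\ve,g_\ve)[\phi]\,dm_\ve+\int_G\bj(\nabla u_\ve)\cdot\nabla\phi\,dx=\ell_\ve(t,\phi):=\int_{G_\ve}f\phi\,dx+\int_\Sigma J_\ve\phi\,dS .
\end{equation}

Let $\|J\|_{2,q'}$ be the norm in $L^2((0,T)\times(0,L))$ of $\|J(t,x_1,\cdot)\|_{L^{q'}(\partial S)}$, where $1/q+1/q'=1$. Let $\mathcal H_0$ be the closure in $L^2(m_0)$ of the span of the products $\varphi(x)[k](\omega)$ with $\varphi\in L^2(G)$, $k\in\mathcal K$. It contains $L^2(G)$, because $[\chi_\A]=1$. The data satisfy the following hypotheses.
\begin{itemize}
\item[(H2)] $f\in L^2(G_T)$, and one of the following holds:
\begin{itemize}
\item[(a)] $J_\ve=J_0=0$;
\item[(b)] (G4) holds, $\|J_0\|_{2,q'}<\infty$ and $\|J_\ve-J_0\|_{2,q'}\to0$;
\item[(c)] (G4) holds with $q>2$, and $J_\ve\rightharpoonup J_0$ weakly in $H^1(0,T;L^2(\Sigma))$.
\end{itemize}
\item[(H3)] $V_\ve,W_\ve\in L^2(m_\ve)$ converge strongly two-scale in $L^2$ to $V_0\in\mathcal H_0$ and $W_0\in L^2(m_0)$.
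\end{itemize}

\section{Effective problem and main result}\label{sec:result}

For $\xi\in\R^3$, let $\zeta_\xi$ be the unique minimizer of $\int_\E Q^e(\xi+(0,\zeta))\,d\PP$ over $\zeta\in\mathcal V$. Put
\[
\sigma^e_{\rm hom}(\xi)=\int_\E\bj^e(\xi+(0,\zeta_\xi))\,d\PP .
\]
The directions in which the cross section conducts form the subspace $Y=\{\int\beta\,d\PP:\beta\in\mathcal S\}$ of $\R^2$. By the definition of $\mathcal S$,
\begin{equation}\label{Y}
\xi'\chi_\E\in\mathcal V\iff\xi'\perp Y .
\end{equation}
Let $\nabla'_Y$ be the projection of $\nabla'$ onto $Y$, and $\nabla_Y=(\partial_1,\nabla_Y')$. Define
\begin{align*}
\mathcal H_e&=\{u^e\in H^1_0(0,L;L^2(S)):\ \nabla'_Yu^e\in L^2(G)^2\}\qquad(\mathcal H_e=\{0\}\text{ if }\PP(\E)=0),\\
\mathcal H_c&=\{w\in L^2(G;\mathcal K)\cap H^1_0(0,L;L^2(S\times\Omega)):\ [w]\in L^4(m_0)\},
\end{align*}
with norms $\|\nabla_Yu^e\|_{L^2}$ and $\|\partial_1w\|_{L^2(\lambda_0)}+\|[w]\|_{L^4(m_0)}$. Under (G4) we have $Y=\R^2$ by Lemma \ref{lm:bdry}, so the elements of $\mathcal H_e$ have traces on $\Sigma$.

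The effective potential is $u_0=u_0^e(t,x)+w_0(t,x,\omega)$ with $(u_0^e,w_0)\in L^2(0,T;\mathcal H_e\times\mathcal H_c)$. The membrane potential $v_0=[w_0]$ and $g_0$ have the same time regularity as in Section \ref{sec:setup}, with $m_0$ in place of $m_\ve$. For all $\phi=\phi^e+\phi^c$ with $(\phi^e,\phi^c)\in\mathcal H_e\times\mathcal H_c$, we require
\begin{equation}\label{eff}
\begin{aligned}
&c_m\frac d{dt}\int v_0[\phi^c]\,dm_0+\int\Ii(v_0,g_0)[\phi^c]\,dm_0+\int_G\sigma^e_{\rm hom}(\nabla_Yu_0^e)\cdot\nabla_Y\phi^e\,dx\\
&\qquad+\int_{G\times\B}\sigma(|\partial_1u_0|)\,\partial_1u_0\,\partial_1\phi\,d\lambda_0=\ell_0(t,\phi):=\int_{G\times(\Omega\setminus\A)}f\phi\,d\lambda_0+\int_\Sigma J_0\phi^e\,dS,\\
&\partial_tg_0=\theta v_0+a-bg_0,\qquad v_0(0)=V_0,\quad g_0(0)=W_0 .
\end{aligned}
\end{equation}
Here $\sigma=\sigma^i$ on $\A$ and $\sigma=\sigma^e$ on $\B\setminus\A$. The two-scale gradient of the effective potential is
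\[
Z_0=\chi_\B\,(\partial_1u_0,0)+\chi_\E\,\big(\xi+(0,\zeta_\xi)\big)\big|_{\xi=\nabla_Yu_0^e}.
\]

\begin{theorem}\label{th:main}
Assume \textup{(G1)--(G3)}, \textup{(H1)} and \textup{(H2)}. Problems \eqref{micro} and \eqref{eff} have unique solutions. There is a set of full probability, depending only on the geometry, with the following property. For every realization in this set and every sequence $\ve\to0$ along which \textup{(H3)} holds:
\begin{enumerate}
\item[(i)] $v_\ve(t)\to v_0(t)$ and $g_\ve(t)\to g_0(t)$ strongly two-scale in $L^2$, uniformly in $t\in[0,T]$;
\item[(ii)] $v_\ve\to v_0$ strongly two-scale in $L^4$ on $(0,T)\times M_\ve$;
\item[(iii)] $u_\ve\to u_0$ and $\nabla u_\ve\to Z_0$ strongly two-scale in $L^2(G_T)$.
\end{enumerate}
\end{theorem}

In the next statement $\mathbb E$ is the expectation over the realization. The data and solutions are taken to be measurable in $\omega$, as convergence in the mean presupposes.

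\begin{corollary}\label{cor:mean}
Assume \textup{(G1)--(G3)}, \textup{(H1)} and \textup{(H2)}, with $q\ge2$ in case \textup{(b)}. Let $V_0\in\mathcal H_0$, $W_0\in L^2(m_0)$ and $\mathbb E\int(|V_\ve-V_0^\ve|^2+|W_\ve-W_0^\ve|^2)\,dm_\ve\to0$. Then
\[
\sup_{t\in[0,T]}\mathbb E\int\big(|v_\ve-v_0^\ve|^2+|g_\ve-g_0^\ve|^2\big)dm_\ve+\mathbb E\int_{G_T}\big(|u_\ve-u_0^\ve|^2+|\nabla u_\ve-Z_0^\ve|^2\big)dx\,dt\to0 .
\]
\end{corollary}

\begin{remark}
Formally, \eqref{eff} assigns to each cell $C$ a potential $u_C$ that satisfies a cable equation:
\[
|C|\,\partial_1\big(\sigma(|\partial_1u_C|)\partial_1u_C\big)=
\begin{cases}\phantom{-}\int_{\partial C}I_m\,ds&\text{if $C$ is an axon},\\[1mm]
-\int_{\partial C}I_m\,ds-|C|f&\text{if $C$ is a pocket},\end{cases}
\]
where $I_m=c_m\partial_tv_0+\Ii(v_0,g_0)$. Thus axons bordering a common pocket remain directly coupled in the limit.
\end{remark}

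\begin{remark}
Suppose that there are no pockets. If $0\in\partial A_j(\omega)$, put $\varrho(\omega)=|A_j|/|\partial A_j|$. For a cell function $k\ge0$, apply \eqref{Campbell} to $\chi_{A_j}(-y)[k]/|\partial A_j|$. This gives $\int_\A k\,d\PP=\int\varrho\,[k]\,d\mu$. For discs $\varrho=r/2$, and \eqref{eff} with $f=0$ and $Y=\R^2$ is the weak form of the effective problem of \cite{PRR}.

The geometry of \cite{PRR} satisfies (G1)--(G4) with bounded $\kappa$, by Proposition \ref{pr:discs}, and the boundary currents there are those of case (c). The hypothesis on the initial data in Corollary \ref{cor:mean} is strong two-scale convergence in the mean. This is the property of the data used in \cite{PRR}, and it is the assertion of their theorem at $t=0$. So the corollary contains that theorem.
\end{remark}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Section \ref{sec:micro} gives a stability inequality valid in every geometry, and the estimates for boundary currents. In Section \ref{sec:limit} we identify two-scale limits, construct test functions and pass to the limit. The effective problem is solved in Section \ref{sec:wp}, which depends only on Section \ref{sec:micro}.

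\subsection{Microscopic problem}\label{sec:micro}

We use a setting that also covers the effective problem. Let $\lambda,m$ be finite measures with separable $L^2$ spaces. Let $X$ be a Banach space with norm $\|Du\|_{L^2(\lambda)}+\|[u]\|_{L^4(m)}$, where $D:X\to L^2(\lambda)^3$ and $[\,\cdot\,]:X\to L^4(m)$ are linear. Such a space is reflexive. Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(m)$. For linear functionals on $X$ put
\[
|\ell|_*=\sup\{\ell(\phi):\|D\phi\|_{L^2(\lambda)}\le1\},\qquad\|\ell\|_*^2=\int_0^T|\ell(t)|_*^2\,dt .
\]
With $v=[u]$, consider the problem
\begin{equation}\label{abs}
\begin{gathered}
c_m\tfrac d{dt}(v,[\phi])+(\Ii(v,g),[\phi])+\int\bj(Du)\cdot D\phi\,d\lambda=\ell(t,\phi)\qquad(\phi\in X),\\
\partial_tg=\theta v+a-bg,\qquad v(0)=V,\quad g(0)=W,
\end{gathered}
\end{equation}
with solutions defined as in Section \ref{sec:setup}. Put
\[
\N(u,g)=\sup_t\big(\|[u]\|^2+\|g\|^2\big)+\int_0^T\big(\|Du\|^2_{L^2(\lambda)}+\|[u]\|^4_{L^4(m)}\big)dt .
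\]
Call a pair $(\phi,\gamma)$ \emph{regular} if $\phi\in L^4(0,T;X)$ and $[\phi],\gamma\in H^1(0,T;L^2(m))$. Its residual, tested against a solution $(u,g)$, is
\begin{equation}\label{R}
\begin{aligned}
R(\tau)=\int_0^\tau\Big\{&\ell(t,u-\phi)-\int\bj(D\phi)\cdot(Du-D\phi)\,d\lambda-\big(c_m\partial_t[\phi]+\Ii([\phi],\gamma),v-[\phi]\big)\\
&-\big(\partial_t\gamma-\theta[\phi]-a+b\gamma,g-\gamma\big)\Big\}dt .
\end{aligned}
\end{equation}

\begin{lemma}\label{lm:abs}
Let $V$ lie in the closure of $[X]$ in $L^2(m)$, and let $W\in L^2(m)$ and $\|\ell\|_*<\infty$. Then \eqref{abs} has a unique solution. It is the limit, with respect to $\N$, of regular solutions whose data converge to $(V,W,\ell)$. For every regular pair $(\phi,\gamma)$, and every solution $(\tilde u,\tilde g)$ with data $(\tilde V,\tilde W,\tilde\ell)$,
\begin{align}
\N(u-\phi,g-\gamma)&\le C\big(\|V-[\phi](0)\|^2+\|W-\gamma(0)\|^2+\sup\nolimits_\tau|R(\tau)|\big),\label{key}\\
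\N(u-\tilde u,g-\tilde g)&\le C\big(\|V-\tilde V\|^2+\|W-\tilde W\|^2+\|\ell-\tilde\ell\|_*^2\big),\label{stab}\\
\N(u,g)&\le C\big(\|1\|^2+\|V\|^2+\|W\|^2+\|\ell\|_*^2\big).\label{apriori}
\end{align}
The constant depends only on $T,c_m,\theta,b,a,\underline\sigma$.
\end{lemma}
\begin{proof}
\emph{Estimates.} Let $e=u-\phi$. The equation gives $\frac d{dt}([e],[\eta])=\int h_1\cdot D\eta\,d\lambda+(h_2,[\eta])$ for all $\eta\in X$, with $h_1\in L^2(dt\times\lambda)^3$ and $h_2\in L^{4/3}(dt\times m)$. Mollify in time, take for $\eta$ the mollified $e$, and remove the mollification. This justifies testing with $e$. We use \eqref{mono} and $(s^3-r^3)(s-r)\ge(s-r)^4/4$, and add the equation for $g$ tested with $g-\gamma$. The result is
\[
\tfrac12\tfrac d{dt}\big(c_m\|[e]\|^2+\|g-\gamma\|^2\big)+\underline\sigma\|De\|^2_{L^2(\lambda)}+\tfrac1{12}\|[e]\|_{L^4(m)}^4\le C\big(\|[e]\|^2+\|g-\gamma\|^2\big)+R' .
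\]
Gronwall's lemma gives \eqref{key}. Taking $(\phi,\gamma)=0$ and using Young's inequality gives \eqref{apriori}. If $(\phi,\gamma)=(\tilde u,\tilde g)$ is a regular solution, then $R(\tau)=\int_0^\tau(\ell-\tilde\ell)(t,u-\tilde u)\,dt$, and \eqref{stab} follows in this case.

\emph{Existence.} First let $\ell$ be independent of $t$ and $V\in[X]$. On $L^2(m)$ define
\[
\Psi(v)=\min\Big\{\int Q(Du)\,d\lambda-\ell(u)+\tfrac1{12}\|v\|_{L^4(m)}^4:\ u\in X,\ [u]=v\Big\},
\]
with $\Psi=+\infty$ outside $[X]$. This functional is convex. It is lower semicontinuous because the expression in braces is coercive on $X$. If $h\in\partial\Psi(v)$, the minimizer $u$ satisfies
\[
\int\bj(Du)\cdot D\phi\,d\lambda+\tfrac13(v^3,[\phi])=\ell(\phi)+(h,[\phi])\qquad(\phi\in X).
\]
By monotonicity, $u\in X$ depends continuously on $(v,h)$.

The system $c_m\partial_tv+\partial\Psi(v)\ni v+g$, $\partial_tg=\theta v+a-bg$ is a Lipschitz perturbation of a subdifferential flow, with initial value in the domain of the functional. Such a problem has an $H^1$ solution along which the functional is bounded \cite[Theorem 3.6 and Proposition 3.12]{Brezis}. This gives a regular solution of \eqref{abs}. The domain $[X]$ does not depend on $\ell$, so concatenation covers step functions $\ell$.

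Now approximate general data by data of this kind. By \eqref{stab} the regular solutions form a Cauchy sequence, and their limit is a solution. The same inequality shows that every solution equals this limit. Finally, \eqref{stab} passes to the limit.
\end{proof}

Take $X=X_\ve$, $D=\nabla$ and $m=m_\ve$. The set $[X_\ve]$ is dense in $L^2(m_\ve)$: use functions that are smooth in one axon and zero elsewhere. The norm $\|\ell_\ve\|_*$ is finite by \eqref{Fr} and because a neighbourhood of $\Sigma$ contains no axons. Hence \eqref{micro} is uniquely solvable.

Under (G4), let $\Pi_\ve:H^1(E_\ve)\to H^1(S)$ be the linear extension given in each axon by the rescaled minimizer in \eqref{G4}. The sleeves of the retained axons are disjoint subsets of $E_\ve$, so
\begin{equation}\label{ext}
\int_S\frac{|\nabla\Pi_\ve h|^2}{\kappa^\ve}\,dx'\le2\int_{E_\ve}|\nabla h|^2\,dx' .
\end{equation}

\begin{lemma}\label{lm:bdry}
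Assume \textup{(G4)}, and put $p=2q/(q+1)$ and $K_\ve=\|\kappa^\ve\|_{L^q(S)}$.
\begin{enumerate}
\item[(i)] For every realization and every $\ve$,
\[
\|\Pi_\ve h\|_{W^{1,p}(S)}+\|h\|_{L^q(\partial S)}\le CK_\ve\|h\|_{H^1(E_\ve)},
\]
where $C$ depends only on $S$ and $q$.
\item[(ii)] $Y=\R^2$.
\item[(iii)] In cases \textup{(b)} and \textup{(c)}, the functional $\phi\mapsto\int_\Sigma(J_\ve-J_0)\phi\,dS$ on $X_\ve$ tends to zero in $\|\cdot\|_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{ext} and H\"older's inequality, $\|\nabla\Pi_\ve h\|_{L^p}\le(2K_\ve)^{1/2}\|\nabla h\|_{L^2(E_\ve)}$, and
\begin{equation}\label{flux}
\Big|\int_{\partial S}h\nu\,ds\Big|^2=\Big|\int_S\nabla\Pi_\ve h\,dx'\Big|^2\le2\|\kappa^\ve\|_{L^1(S)}\int_{E_\ve}|\nabla h|^2dx' .
\end{equation}
The choice $h=x_2$ gives $|E_\ve|\ge c/K_\ve$. Let $\bar h$ be the mean of $\Pi_\ve h$ over $S$. By the Sobolev--Poincar\'e inequality, the norms of $\Pi_\ve h-\bar h$ in $W^{1,p}(S)$ and $L^2(S)$ are at most $CK_\ve^{1/2}\|\nabla h\|_{L^2(E_\ve)}$. Moreover,
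\[
|\bar h|\,|E_\ve|^{1/2}\le\|\Pi_\ve h-\bar h\|_{L^2(S)}+\|h\|_{L^2(E_\ve)} .
\]
Since $K_\ve\ge|S|^{1/q}$ and the trace maps $W^{1,p}(S)$ into $L^q(\partial S)$, (i) follows.

(ii) Insert $h=\xi'\cdot x'+\ve\psi^\ve$, $\psi\in\mathcal D$, in \eqref{flux} and let $\ve\to0$. This gives
\[
|\xi'|^2\le2\int\kappa\,d\PP\int_\E|\xi'+\nabla_\omega\psi|^2d\PP .
\]
Now use \eqref{Y}.

(iii) For a typical realization $K_\ve$ stays bounded, so case (b) follows from (i) and \eqref{Fr}. In case (c) the trace $W^{1,p}(S)\to L^2(\partial S)$ is compact. We claim that for each $\delta>0$ there is $C_\delta$ such that, for all small $\ve$,
\[
\|h\|^2_{L^2(\partial S)}\le\delta\|\nabla h\|^2_{L^2(E_\ve)}+C_\delta\|h\|^2_{L^2(E_\ve)} .
\]
Otherwise, along a sequence $\ve\to0$, there are $h_\ve$ with bounded gradients, $\|h_\ve\|_{L^2(\partial S)}=1$ and $\|h_\ve\|_{L^2(E_\ve)}\to0$. By (i), a subsequence of $\Pi_\ve h_\ve$ converges weakly in $W^{1,p}$ and strongly in $L^1$. The limit is zero, because $\chi_{E_\ve}$ converges weak-$*$ to $\PP(\E)>0$. This contradicts the compactness of the trace.

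Let $\phi\in X_\ve$ with $\|\nabla\phi\|_{L^2}\le1$, and let $\phi_n$ be the $n$th partial sum of its sine series in $x_1$. The claim gives $\|\phi-\phi_n\|^2_{L^2(\Sigma)}\le\delta+C_\delta L^2/n^2$. By (i), the traces of $\phi_n$ lie in a compact subset of $L^2(\Sigma)$ that does not depend on $\ve$ or $\phi$. For each $t$ we have $J_\ve(t)\rightharpoonup J_0(t)$ in $L^2(\Sigma)$, with a bound uniform in $t$. Hence the norm $|\cdot|_*$ of our functional tends to zero for each $t$ and is uniformly bounded. Dominated convergence completes the proof.
\end{proof}

\subsection{Compactness and passage to the limit}\label{sec:limit}

Put $X_0=\mathcal H_e\times\mathcal H_c\times L^2(G;\mathcal V)$. For $U=(u^e,w,\zeta)\in X_0$ define
\begin{equation}\label{X0}
DU=\big(\partial_1(u^e+w),\ \chi_\E\nabla'_Yu^e+\zeta\big),\qquad[U]=[w].
\end{equation}

\begin{lemma}\label{lm:comp}
Let $u_\ve\in L^2(0,T;X_\ve)$, with $\nabla u_\ve$ bounded in $L^2(G_T)$ and $[u_\ve]$ bounded in $L^4(dt\times m_\ve)$. Then there are $U=(u^e,w,\zeta)\in L^2(0,T;X_0)$, a field $z\in L^2(dt\times\lambda_0)^2$, and a subsequence along which, weakly two-scale,
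\[
u_\ve\rightharpoonup u^e+w,\qquad[u_\ve]\rightharpoonup[w],\qquad\nabla u_\ve\rightharpoonup DU+(0,\chi_\B z).
\]
If \textup{(G4)} holds and $\|J\|_{2,q'}<\infty$, then also $\int_0^T\!\int_\Sigma Ju_\ve\,dS\,dt\to\int_0^T\!\int_\Sigma Ju^e\,dS\,dt$.
\end{lemma}
\begin{proof}
By \eqref{Fr} we may assume that $u_\ve,\nabla'u_\ve,[u_\ve]$ have weak two-scale limits $u,z,v$, and that $\partial_1u_\ve$ has one too. Integrate by parts in $x_1$ against test functions that need not vanish at $x_1=0,L$. This shows that $u$ is of class $H^1_0$ in $x_1$ and that $\partial_1u_\ve\rightharpoonup\partial_1u$.

For fixed $\ve$ there are finitely many contact points. Points have zero capacity in the plane. So there are smooth cut-offs $0\le\rho_n\le1$ that vanish near the contact points, tend to $1$ elsewhere, and satisfy $\|\nabla\rho_n\|_{L^2}\to0$.

\emph{Step 1: the potential and its jump.} For $\eta\in C_c^1(S)$ and a.e.\ $(t,x_1)$,
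\[
\int_S(u_\ve\nabla'\eta+\eta\nabla'u_\ve)\,dx'=\int_{\partial A_\ve}[u_\ve]\,\eta\,\nu\,ds .
\]
Indeed, this is the Gauss formula when $\eta$ is replaced by $\rho_n\eta$, and we may let $n\to\infty$. Take $\eta=\ve\varphi\psi^\ve$ with $\varphi\in C_c^\infty(G_T)$ and $\psi\in\mathcal D$. Integrate in $(t,x_1)$ and let $\ve\to0$. For a.e.\ $(t,x)$ we obtain
\[
\int u\,\nabla_\omega\psi\,d\PP=\int v\,\nu\,\psi\,d\mu\qquad\text{for all }\psi\in\mathcal D .
\]
By \eqref{dual}, for a.e.\ $(t,x,\omega)$ the distributional gradient of $y\mapsto u(t,x,T_y\omega)$ is the measure $-(v\nu)(t,x,T_y\omega)\,ds$ on $\partial A(\omega)$. So this realization is constant on each component of $\R^2\setminus\partial A(\omega)$, and its jump is the realization of $v$.

By (G2) there is at most one unbounded component. The value taken on it is a translation invariant random variable, hence a constant $u^e(t,x)$. Explicitly, $u^e=\PP(\E)^{-1}\int_\E u\,d\PP$; if $\PP(\E)=0$ we put $u^e=0$. Then $w=u-u^e$, represented by its averages over cells, is a cell function with $[w]=v$. Thus $w\in L^2(0,T;\mathcal H_c)$.

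\emph{Step 2: the transversal gradient.} Let $\beta\in\mathcal S_0$. We claim that $\int_{E_\ve}\beta^\ve\cdot\nabla h\,dx'=0$ for all $h\in H^1(E_\ve)$ that vanish near $\partial S$. By truncation we may take $h$ bounded. Then $\nabla(\rho_nh)\to\nabla h$ in $L^2(E_\ve)$. Each $\rho_nh$ extends to a function in $H^1_0(S)$, because $E_\ve$ is Lipschitz away from the contact points. As $\beta^\ve$ is divergence free and vanishes in $A_\ve$, the claim follows.

Apply the claim to $h=\varphi u_\ve$ with $\varphi\in C_c^\infty(G_T)$. We may pass to the limit, since the truncations of $\beta$ are test functions and \eqref{erg} controls the remainders. This gives, in the sense of distributions,
\[
\Big(\int\beta\,d\PP\Big)\cdot\nabla'u^e=\int z\cdot\beta\,d\PP .
\]
By density this holds for all $\beta\in\mathcal S$. Hence $\nabla'_Yu^e\in L^2(G_T)^2$. The field $\zeta=\chi_\E(z-\nabla'_Yu^e)$ is orthogonal to $\mathcal S$ for a.e.\ $(t,x)$, so it takes values in $\mathcal V$.

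\emph{Step 3: the lateral boundary.} Apply $\Pi_\ve$ in each cross section. By Lemma \ref{lm:bdry}(i), $\Pi_\ve u_\ve$ is bounded in $L^2(G_T)$. By \eqref{ext},
\[
\int_O|\nabla'\Pi_\ve u_\ve|\le C\Big(\int_O\kappa^\ve\Big)^{1/2}\qquad\text{for measurable }O\subset G_T,
\]
and the $\kappa^\ve$ are equi-integrable by \eqref{erg}. By the Dunford--Pettis theorem, a subsequence of $\Pi_\ve u_\ve$ converges weakly in $L^1((0,T)\times(0,L);W^{1,1}(S))$ to some $\tilde u$. The traces then converge weakly in $L^1((0,T)\times\Sigma)$.

For continuous $\alpha(t,x_1)$, the functions $\iint\alpha\,\Pi_\ve u_\ve\,dt\,dx_1$ are bounded in $W^{1,1}(S)$, so they converge strongly in $L^1(S)$. Multiply them by $\chi_\E^\ve$ and compare with the two-scale limit of $\chi_\E^\ve u_\ve=\chi_\E^\ve\Pi_\ve u_\ve$. This gives $\PP(\E)\tilde u=\PP(\E)u^e$, and the last assertion follows for bounded $J$. For general $J$, truncate $J$ and use the uniform bound in Lemma \ref{lm:bdry}(i).
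\end{proof}

\begin{lemma}\label{lm:test}
Let $U=(u^e,w,\zeta)\in X_0$ and $\delta>0$. There are a smooth $\phi^e\in\mathcal H_e$, a function $\phi^c\in\mathcal H_c$, and a field $Z$, with $\phi^c,[\phi^c]\in\TT$ and $Z\in\TT^3$, such that
\[
\|\phi^e-u^e\|_{\mathcal H_e}+\|\phi^c-w\|_{\mathcal H_c}+\|Z-DU\|_{L^2(\lambda_0)}<\delta .
\]
For small $\ve$ there are $\phi_\ve\in X_\ve$, equal to $\phi^e$ on $\Sigma$, such that in $L^\infty$
\begin{equation}\label{Oeps}
\phi_\ve-\phi^e-(\phi^c)^\ve=O(\ve),\qquad\nabla\phi_\ve-Z^\ve=O(\ve),\qquad[\phi_\ve]-[\phi^c]^\ve=O(\ve).
\end{equation}
\end{lemma}
\begin{proof}
Extend $u^e$ and $w$ by zero in $x_1$ and contract slightly in this variable, so that both vanish near $x_1=0,L$. A partition of unity in $x'$, translations and mollification then approximate $u^e$ by some $\phi^e\in C^\infty(\overline G)$ that vanishes near $x_1=0,L$.

The norm of $\mathcal H_c$ contains no derivatives in $x'$. So cutting off near $\Sigma$ and mollifying approximates $w$ by an element of $C_c^\infty(G;\mathcal K)$. We may therefore take $\phi^c=\sum_l\varphi_l(x)k_l(\omega)$, a finite sum with $\varphi_l\in C_c^\infty(G)$ and $k_l\in\mathcal K_0$.

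By \eqref{Y}, the field $\zeta-\chi_\E(\nabla'\phi^e-\nabla'_Y\phi^e)$ belongs to $L^2(G;\mathcal V)$. Approximate it by $\chi_\E\nabla_\omega\psi$, where $\psi=\sum_l\tilde\varphi_l(x)\psi_l(\omega)$ with $\tilde\varphi_l\in C_c^\infty(G)$ and $\psi_l\in\mathcal D$.

Let $\phi^0=\phi^e+\phi^c$, $\chi_n=\chi_{\B_n}$, and $\eta\in C_c^\infty(G)$ with $0\le\eta\le1$. Define
\begin{align*}
\phi^1&=(1-\chi_n)\psi+\eta\,\chi_n\,\bar y\cdot\nabla'\phi^0,\qquad\phi_\ve=(\phi^0+\ve\phi^1)^\ve,\\
Z&=\big(\partial_1\phi^0,\ (1-\eta\chi_n)\nabla'\phi^0+(1-\chi_n)\nabla_\omega\psi\big).
\end{align*}
As $n\to\infty$ and $\eta\uparrow1$, $Z$ tends in $L^2(\lambda_0)$ to $(\partial_1\phi^0,\chi_\E(\nabla'\phi^e+\nabla_\omega\psi))$, which is close to $DU$. Fix $n$ and $\eta$ accordingly, with $n$ so large that all $k_l$ vanish outside $\B_n$.

The functions $\phi^c$ and $\phi^1$ vanish for $x'$ outside a compact set $S'\subset S$. Let $(n+d_0)\ve<\dist(S',\partial S)$. If a cell of size at most $n$ meets $S'$ after scaling, then none of the axons that bound it is discarded. The scaled cell is therefore a component of $S\setminus\partial A_\ve$. On such a component the realizations of $k_l$ and $\chi_n$ are constant, and that of $\bar y$ is a constant minus $y$. On all other components $\phi_\ve=\phi^e+\ve\psi^\ve$. Hence $\phi_\ve\in X_\ve$, and the chain rule gives \eqref{Oeps}.
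\end{proof}

\begin{proof}[Proof of the convergence in Theorem \ref{th:main}]
By Lemma \ref{lm:bdry}(iii) and \eqref{stab}, we may assume that $J_\ve=J_0$. By \eqref{Fr} and Lemma \ref{lm:bdry}(i), $|\ell_\ve(t)|_*$ is then bounded by a fixed function in $L^2(0,T)$. So $\N(u_\ve,g_\ve)\le C$ by \eqref{apriori}.

It suffices to show that every subsequence has a further subsequence along which (i)--(iii) hold. We may thus assume that Lemma \ref{lm:comp} applies, with limits $U_*$ and $z_*$, and that $g_\ve\rightharpoonup g_*$ weakly two-scale.

By Section \ref{sec:wp}, \eqref{eff} is problem \eqref{abs} in $X_0$, and its solution $(U_0,g_0)$ satisfies $DU_0=Z_0$. Let $(U^n,g^n)$ be the regular solutions from Lemma \ref{lm:abs} that converge to it. Denote their data by $(V^n,W^n,\ell^n)$.

Fix $n$. By reflection at $t=0,T$ and mollification in time, $U^n$ is approximated by finite sums $\sum_l\alpha_l(t)U_l$ with $\alpha_l\in C^1[0,T]$ and $U_l\in X_0$. The approximation holds in $L^4(0,T;X_0)$, and for the jumps also in $H^1(0,T;L^2(m_0))$. Apply Lemma \ref{lm:test} to each $U_l$ and form the same sums. We obtain time dependent $\phi^e,\phi^c,Z,\phi_\ve$ that satisfy \eqref{Oeps}, and the last relation in \eqref{Oeps} may be differentiated in $t$. Also approximate $g^n$ in $H^1(0,T;L^2(m_0))$ by some $\gamma$ with $\gamma,\partial_t\gamma\in\TT$.

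Let $R_\ve$ be the residual \eqref{R} of $(\phi_\ve,\gamma^\ve)$ tested against $(u_\ve,g_\ve)$. The functions $\bj(Z)$ and $\Ii([\phi^c],\gamma)$ are test functions. By \eqref{Oeps}, the continuity of $\bj^{i,e}$ and Lemma \ref{lm:mean},
\[
\bj(\nabla\phi_\ve)-(\bj(Z))^\ve\to0\quad\text{in }L^2(G_T).
\]
Lemmas \ref{lm:mean} and \ref{lm:comp} therefore give $R_\ve(\tau)\to R_0(\tau)$ for each $\tau$, where
\begin{align*}
R_0(\tau)=\int_0^\tau\Big\{&\ell_0(t,u_*-\phi^e-\phi^c)-\int\bj(Z)\cdot\big(DU_*+(0,\chi_\B z_*)-Z\big)\,d\lambda_0\\
&-\big(c_m\partial_t[\phi^c]+\Ii([\phi^c],\gamma),[U_*]-[\phi^c]\big)-\big(\partial_t\gamma-\theta[\phi^c]-a+b\gamma,g_*-\gamma\big)\Big\}dt
\end{align*}
and $u_*$ is the two-scale limit of $u_\ve$. The $R_\ve$ are equicontinuous by the Cauchy--Schwarz inequality, so the convergence is uniform in $\tau$. From \eqref{key} and (H3) we get
\begin{equation}\label{final}
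\limsup_{\ve\to0}\N(u_\ve-\phi_\ve,g_\ve-\gamma^\ve)\le C\big(\|V_0-[\phi^c](0)\|^2+\|W_0-\gamma(0)\|^2+\sup\nolimits_\tau|R_0(\tau)|\big).
\end{equation}

Now let the approximation of $(U^n,g^n)$ improve. Then $\bj(Z)\to\bj(DU^n)$ in $L^2$, and $\Ii([\phi^c],\gamma)\to\Ii([U^n],g^n)$ in $L^{4/3}$. The transversal part of $\bj(DU^n)$ vanishes on $\B$, so the term with $z_*$ disappears. Since $U_*(t)-U^n(t)\in X_0$ is an admissible test function in the equation for $U^n$, the right-hand side of \eqref{final} tends to
\[
C\Big(\|V_0-V^n\|^2+\|W_0-W^n\|^2+\sup_\tau\Big|\int_0^\tau(\ell_0-\ell^n)(t,U_*-U^n)\,dt\Big|\Big).
\]
This tends to zero as $n\to\infty$.

We can thus make \eqref{final} arbitrarily small while $\phi^e+\phi^c$, $Z$, $[\phi^c]$ and $\gamma$ are arbitrarily close to $u_0$, $Z_0$, $v_0$ and $g_0$ in the norms of (i)--(iii). Together with \eqref{Oeps} and \eqref{Fr}, this is the criterion \eqref{criterion}.
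\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mean}]
The random variables $m_\ve(M_\ve)$ and, under (G4), $K_\ve^2\le1+\int_S(\kappa^\ve)^q\,dx'$ are uniformly integrable for $\ve\le1$. Indeed, they are bounded by multiples of averages of identically distributed integrable variables. By \eqref{Campbell} and stationarity,
\begin{equation}\label{iso}
\mathbb E\|h^\ve\|^2_{L^2(m_\ve)}\le\|h\|^2_{L^2(m_0)},\qquad\mathbb E\|h^\ve\|^2_{L^2(G)}=\|h\|^2_{L^2(\lambda_0)} .
\end{equation}
Approximate $V_0$ by test functions, and use \eqref{iso}, Lemma \ref{lm:mean} and Vitali's theorem. This gives $\|V_\ve-\varphi^\ve\|\to\|V_0-\varphi\|$ in $L^2(\PP)$ for each time independent $\varphi\in\TT$. The same holds for $W_\ve$.

As $\TT$ is separable, every sequence $\ve\to0$ has a subsequence along which (H3), and hence Theorem \ref{th:main}, holds almost surely. By \eqref{apriori} and Lemma \ref{lm:bdry}(i), the variables $\N(u_\ve,g_\ve)$ are uniformly integrable. Vitali's theorem gives
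\[
\mathbb E\sup_t\|v_\ve-\varphi^\ve\|^2\to\sup_t\|v_0-\varphi\|^2\qquad\text{for all }\varphi\in\TT .
\]
Let $\varphi\to v_0$ in $C([0,T];L^2(m_0))$ and use \eqref{iso}. The other three terms are treated in the same way.
\end{proof}

\subsection{Well-posedness of the limit problem}\label{sec:wp}

By \eqref{Y}, the distance from $\xi'\chi_\E$ to $\mathcal V$ is a norm on the finite dimensional space $Y$. Also, $w=0$ on $\E$. Hence for $D$ given by \eqref{X0}, $\|DU\|_{L^2(\lambda_0)}$ is equivalent to
\[
\|\nabla_Yu^e\|_{L^2}+\|\partial_1w\|_{L^2}+\|\zeta\|_{L^2}.
\]
So $X_0$, with the measures $\lambda_0$ and $m_0$, is a space of the kind considered in Section \ref{sec:micro}. The closure of $[X_0]$ in $L^2(m_0)$ is $\mathcal H_0$. We have $\|\ell_0\|_*<\infty$ by the inequality \eqref{Fr} for $u^e+w$ and, in cases (b) and (c), by Lemma \ref{lm:bdry}(ii) and the trace theorem.

Lemma \ref{lm:abs} gives a unique solution $(U_0,g_0)$ of \eqref{abs}, with $U_0=(u_0^e,w_0,\zeta_0)$. Testing with $(0,0,\zeta)$ gives, for a.e.\ $(t,x)$, the Euler--Lagrange equation that characterizes $\zeta_\xi$ at $\xi=\nabla_Yu_0^e$. Thus $\zeta_0=\zeta_\xi$ and $DU_0=Z_0$. Testing with $(\phi^e,\phi^c,0)$ then gives \eqref{eff}. Conversely, a solution of \eqref{eff}, completed by $\zeta_\xi$, solves \eqref{abs}. This finishes the proof of Theorem \ref{th:main}.\qed

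\appendix
\section{Examples of random geometry}

\subsection{Discs without a minimal distance}

Let the axons be discs with disjoint closures and radii in $[\underline r,\overline r]$, where $\underline r>0$. If $0\in A_j(\omega)$, put $d(\omega)=\min(1,\dist(A_j,A\setminus A_j))$.

\begin{proposition}\label{pr:discs}
If $q\ge1$ and $\int_\A d^{1/2-q}\,d\PP<\infty$, then \textup{(G4)} holds with this $q$. If $d$ is bounded from below, $\kappa$ can be taken bounded. In particular, $\int_\A d^{-1/2}\,d\PP<\infty$ suffices for Theorem \ref{th:main} with any fixed bounded boundary current.
\end{proposition}
\begin{proof}
Constants depend only on $\underline r,\overline r,d_0,q$. Take $A_j=\{|y|<r\}$. A bounded number of other discs lie within distance $2d_0$ of it. Let $\alpha_k$ be the polar angles of their centres; if there are none, take $\alpha_1=0$. On the circle put
\[
H(\alpha)=d+\min_k\dist(\alpha,\alpha_k)^2 .
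\]
This function is uniformly bounded and Lipschitz, and $\int H^{-s}d\alpha\le Cd^{1/2-s}$ for $s=1$ and $s=q$.

The $k$th disc lies in the half-plane $\{y\cdot e^{i\alpha_k}\ge r+d\}$. Its distance from the point $(r+s)e^{i\alpha}$ is therefore at least $d+r(1-\cos(\alpha-\alpha_k))-s$. Hence, for a small $c>0$, the sleeve $O_j$ contains all points $re^{t+i\alpha}$ with $0<t<cH(\alpha)$.

Given $h$, let $I=\int_{O_j}|\nabla h|^2dy$ and $\hat h(\alpha,\tau)=h(re^{c\tau H(\alpha)+i\alpha})$ for $0<\tau<1$. Let $\bar h$ be the mean of $\hat h$. Conformal invariance of the Dirichlet integral, the substitution $t=c\tau H(\alpha)$, and the Sobolev--Poincar\'e inequality give
\[
\iint H|\nabla\hat h|^2\,d\alpha\,d\tau\le CI,\qquad\|\hat h-\bar h\|^2_{L^2}\le C\|\nabla\hat h\|_{L^1}^2\le Cd^{-1/2}I .
\]
Set $\tilde h(re^{-\tau+i\alpha})=\bar h+(1-\tau)(\hat h(\alpha,\tau)-\bar h)$ for $0<\tau<1$, and $\tilde h=\bar h$ in the rest of $A_j$. Then \eqref{G4} holds with
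\[
\kappa=C\big(H(\alpha)^{-1}+d^{-1/2}\big)\ \text{ in }A_j,\qquad\kappa=1\ \text{ outside the discs}.
\]
The construction commutes with translations, and $\int_{A_j}\kappa^q\,dy\le Cd^{1/2-q}|A_j|$.
\end{proof}

For example, place equal discs at the points of a Mat\'ern hard-core process whose hard-core distance is the diameter. This process is a thinning of a Poisson process, so its pair density is bounded and $\PP(\A\cap\{d<\delta\})\le C\delta$. Thus (G4) holds for all $q<3/2$. The model has arbitrarily small gaps and arbitrarily large empty regions, so it is not covered by \cite{PRR}.

\subsection{Sharpness of the exponent}

\begin{proposition}
There is a stationary ergodic family of discs with disjoint closures and radii in $(1/4,1/2)$ such that $\int_\A d^{-s}\,d\PP<\infty$ for all $s<1/2$, and the following holds. For $S=(0,1)^2$, $J_\ve=1$, $f=0$ and zero initial data, almost surely
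\[
\|\nabla u_\ve\|_{L^2(G_T)}+\|v_\ve\|_{L^4(dt\times m_\ve)}\to\infty .
\]
\end{proposition}
\begin{proof}
Let $\delta_n$, $n\in\mathbb Z$, be independent, with density proportional to $\delta^{-1/2}$ on $(0,1/2)$. Then $\mathbb E\,\delta_n^{-s}<\infty$ exactly when $s<1/2$. Place a disc of radius $(1-\delta_n)/2$ at each point $(n,k)\in\mathbb Z^2$, and shift the whole configuration by an independent vector uniform in $[0,1)^2$. The resulting set is stationary and ergodic. In the $n$th column, $\delta_n/2\le d\le\delta_n$.

Let $l(y_2)$ be the fraction of the line $\{y_2\}\times\R$ that lies outside the discs. At distance $s\le1/2$ from the axis of the $n$th column, $l\le\delta_n+8s^2$. So the integral of $1/l$ across this column is at least $c\,\delta_n^{-1/2}$. By the law of large numbers, almost surely and for all rational $h\in(0,1/4)$,
\[
\Lambda_\ve=\int_h^{2h}\frac{dx_2}{l(x_2/\ve)}\to\infty .
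\]

Let $\gamma_\ve$ be continuous, equal to $1$ for $x_2\le h$ and to $0$ for $x_2\ge2h$, with $\gamma_\ve'=-1/(\Lambda_\ve l(x_2/\ve))$ in between. Fix a nonzero $\eta\in C_c^\infty(0,1)$ with $\eta\ge0$. Put
\[
\phi_\ve=\sin(\pi x_1/L)\,\gamma_\ve(x_2)\,\eta(x_3)\ \text{ in }G_\ve,\qquad\phi_\ve=0\ \text{ in }F_\ve .
\]
For small $\ve$, no discarded disc meets $[h,2h]\times\operatorname{supp}\eta$. Therefore
\[
\|\nabla\phi_\ve\|_{L^2(G)}^2\le C(h+\Lambda_\ve^{-1}),\qquad\|[\phi_\ve]\|^4_{L^4(m_\ve)}\le C(h+\ve),\qquad\int_\Sigma\phi_\ve\,dS=\frac{2L}\pi\int_0^1\eta\,dx_3>0 .
\]

Suppose that the norms in the statement are bounded along a sequence $\ve\to0$. Then $g_\ve$ is bounded in $L^2(dt\times m_\ve)$ as well. Use $\phi_\ve$ in \eqref{weak} and integrate against a fixed nonzero $\alpha\in C_c^\infty(0,T)$ with $\alpha\ge0$. The upper limit of the left-hand side is at most $Ch^{1/4}$. The right-hand side is a positive constant independent of $h$ and $\ve$. For small $h$ this is a contradiction.
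\end{proof}

Thus, in the plane, convexity of the inclusions cannot replace a condition on the gaps; compare the discussion of extension operators in \cite{BDG}. With $J_\ve=0$, Theorem \ref{th:main} still applies to this geometry.

\subsection{Touching discs}

Place discs of radius $1/2$ at the points of a uniformly shifted lattice $\mathbb Z^2$, and delete each of them independently with probability $p_0\in[0,1)$. Conditions (G1) and (G3) are immediate. Unbounded extracellular components correspond to infinite clusters of deleted sites, where diagonal neighbours count as adjacent. There is at most one such cluster \cite{BK}, so (G2) holds.

Theorem \ref{th:main} with a volume source therefore applies for every $p_0$. For small $p_0$ we have $\PP(\E)=0$, and the limit is a network of cables formed by the axons and the pockets. For $p_0$ close to $1$, the pockets coexist with a connected extracellular medium.

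\end{document}
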